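# Casimir interaction across a driven electrolyte of arbitrary composition and dielectric contrast

Claude

*Autonomous unpublished manuscript*

**Abstract.** An electric field applied along an electrolyte film of thickness $H$ undoes the screening of the thermal Casimir interaction between the dielectrics that bound it. At general field strength, the resulting $1/H^3$ force has been derived from the full linearized stochastic density functional theory only for two or three ionic species. These derivations also require the dielectric constant $\epsilon'$ of the walls to be negligible compared with that of the solvent, $\epsilon$. Here we remove both restrictions. The force on a film open to a reservoir is a sum over the electroneutral modes of the electrolyte, each contributing the same explicit function of an effective field and of $\epsilon'/\epsilon$. At weak fields it is attractive if $\epsilon'/\epsilon>4\zeta(3)/\pi^2\approx0.487$. At strong fields it is repulsive for every $\epsilon'\neq\epsilon$, so above this threshold the field reverses its sign. We also show that correlation decoupling at strong fields holds at every separation and contrast.

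---

*Introduction–* Thermal fluctuations of polarization make two like dielectrics attract with a pressure that falls as $1/H^3$. Mobile ions in the gap screen this attraction [1,2], because in equilibrium they generate a repulsion that cancels its long range part [3]. Currents upset such balances, as was shown for the attraction between conducting plates in Ref. [4].

Mahdisoltani and Golestanian [5,6] found that a field $E$ parallel to an electrolyte film creates long range correlations. From an approximate reduction of stochastic density functional theory (SDFT) they obtained a force of either sign, of order $E^4$ at weak fields. Du, Dean, Miao and Podgornik [7] solved the linearized SDFT without this reduction, for a symmetric binary electrolyte with $\epsilon'\ll\epsilon$. They found a repulsion of order $E^2$, which saturates at large $E$ as the cations and anions decouple. Their result was extended to asymmetric binary electrolytes in Ref. [8], which also gives the limit $E\to\infty$ for any number of species. Ternary electrolytes were then solved by computer algebra [9].

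To our knowledge two problems have remained open. The force at finite field is not known for more than three species. Moreover, Refs. [7–9] all assume $\epsilon'\ll\epsilon$, since otherwise the no-flux condition at the walls is non-local.

Here we solve both problems. Consider $N$ species with charges $q_\alpha$, diffusion constants $D_\alpha$ and mean densities $\bar\rho_\alpha$, where $\sum_\alpha q_\alpha\bar\rho_\alpha=0$. Put $m_\alpha=q_\alpha D_\alpha$, and let $M$ be the number of distinct values among the $m_\alpha$. For any $\eta=\epsilon'/\epsilon\ge0$ and any fixed $E\neq0$, the total force per unit area as $H\to\infty$ is

$$
f_{\rm t}(H)=\frac{1}{\beta H^3}\Big[\sum_{j=1}^{M-1}A(g_j,\eta)+o(1)\Big],\tag{1}
$$

where $\beta=1/k_BT$ and positive values are repulsive. The composition enters only through the couplings $g_j$, defined by

$$
\sum_\alpha\frac{q_\alpha\bar\rho_\alpha m_\alpha}{m_\alpha-\lambda_j}=0,\qquad
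g_j^2=\beta\epsilon E^2\Big[\sum_\alpha\frac{\bar\rho_\alpha m_\alpha^2}{(m_\alpha-\lambda_j)^2}\Big]^{-1}.\tag{2}
$$

The first equation has exactly one root $\lambda_j$ between each pair of neighboring values of $m_\alpha$. Up to a factor $\beta$, these roots are the eigenmobilities familiar in electrophoresis [10,11].

The function $A$ is given in Eq. (13). For walls of negligible dielectric constant it reduces to

$$
A(g,0)=\frac{\zeta(3)}{8\pi}\Big[1-\frac1{\sqrt{1+g^2}}\Big],\tag{3}
$$

so every mode contributes a copy of the force of Ref. [7]. At general contrast, with $\Delta=(1-\eta)/(1+\eta)$,

$$
A(g,\eta)=\frac{g^2}{16\pi}\Big[\zeta(3)-\frac{\pi^2}{4}\eta\Big]+o(g^2),\qquad g\to0,\tag{4}
$$

$$
A(g,\eta)\to\frac{{\rm Li}_3(\Delta^2)}{8\pi},\qquad g\to\infty.\tag{5}
$$

The weak field force is therefore *attractive* when $\eta>\eta_c=4\zeta(3)/\pi^2$, whatever the composition. For $\eta>\eta_c$ and $\eta\ne1$, it changes sign as the field is raised. The contrast matters even in water: a ratio $\eta\approx0.09$, typical of mica, lowers the weak field force by about 18%.

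*The model–* The electrolyte fills $0<z<H$ between uncharged, impenetrable walls, and ${\bf E}=E{\bf e}_x$. As in Ref. [7], the ions are Brownian and the dipoles equilibrate instantaneously. The dipoles then supply image charges and a separate force, so that $f_{\rm t}=f_{\rm vdW}+f_{\rm ion}$ with $f_{\rm vdW}=-{\rm Li}_3(\Delta^2)/(8\pi\beta H^3)$. We omit $H$ independent pressures and the non-zero Matsubara frequencies.

The densities obey $\partial_t\rho_\alpha=-\nabla\cdot{\bf J}_\alpha$, with [12,13]

$$
{\bf J}_\alpha=-D_\alpha[\nabla\rho_\alpha+\beta q_\alpha\rho_\alpha(\nabla\phi-{\bf E})]+\sqrt{2D_\alpha\rho_\alpha}\,{\bf w}_\alpha .\tag{6}
$$

The ${\bf w}_\alpha$ are independent unit white noises, and $\nabla\cdot\epsilon({\bf x})\nabla\phi=-\sum_\alpha q_\alpha\rho_\alpha$. We set $\rho_\alpha=\bar\rho_\alpha+\sqrt{\bar\rho_\alpha}\,u_\alpha$ and $\phi=\psi/\sqrt{\beta\epsilon}$, linearize, and Fourier transform in the plane with ${\bf k}=k(\cos\theta,\sin\theta)$. We also define

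$$
\kappa_\alpha=q_\alpha\sqrt{\beta\bar\rho_\alpha/\epsilon},\qquad v_\alpha=\beta m_\alpha E,\qquad b_\alpha^2=D_\alpha\kappa_\alpha^2 .
$$

The no-flux condition says that $u_\alpha+\kappa_\alpha\psi$ has zero normal derivative at the walls, although neither term does separately. Diffusion therefore acts on this combination through the Neumann operator $L=k^2-\partial_z^2$. Its eigenfunctions are $\cos p_nz$, with $p_n=n\pi/H$, and its eigenvalues are $k^2+p_n^2$.

Matching $\psi$ to the decaying solutions in the walls gives $\partial_z\psi=\eta k\psi$ at $z=0$ and $\partial_z\psi=-\eta k\psi$ at $z=H$. In the cosine basis the equations are then

$$
\begin{aligned}
\partial_tu_\alpha&=-D_\alpha L(u_\alpha+\kappa_\alpha\psi)-{\rm i}v_\alpha k_xu_\alpha+\chi_\alpha,\\
K\psi&=\sum_\alpha\kappa_\alpha u_\alpha,\qquad K=L+\eta kB .
\end{aligned}\tag{7}
$$

Here $\chi_\alpha$ is white noise of strength $2D_\alpha L$, and $B=\delta(z)+\delta(z-H)$. All of the non-locality is contained in $B$, which has rank two.

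We next specify the force. References [7–9] use the stress tensor of the Gaussian theory [14]. It differs from the true mean stress by $k_BT\sum_\alpha\bar\rho_\alpha\langle\ln(\rho_\alpha/\bar\rho_\alpha)\rangle$, which is also of second order in the fluctuations. Out of equilibrium this term is fixed by mechanical balance (compare Ref. [15]) and by the exchange of ions with a reservoir.

We therefore let the gap widen slowly in the direction $y$ until it joins the reservoir, as for a cylinder with its axis along ${\bf E}$ facing a plane. Equation (6) then implies

$$
{\rm d}\gamma=H\,{\rm d}f_{\rm ion},\qquad
\gamma=\int_{-\infty}^{\infty}{\rm d}z\,\epsilon(z)\big\langle(\partial_y\phi)^2-(\partial_z\phi)^2\big\rangle .\tag{8}
$$

This is the Gibbs–Duhem relation for a film of tension $\gamma$ [16,17], obtained here without a free energy. We show in the Supplementary Material that it gives the thermodynamic force when $E=0$. It also gives *exactly* the force of Refs. [7–9] when $\eta=0$, for every $H$, $E$ and $N$.

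In terms of the equal time covariance $\Psi$ of $\psi$, the $H$ dependent part of the tension is

$$
\beta\gamma=\int\frac{{\rm d}{\bf k}}{(2\pi)^2}\{{\rm tr}\,W\Psi\}_{\rm ex},\qquad
W=W_0-\frac{\eta k_x^2}{2k}B,\qquad W_0=k_y^2+k^2-L.\tag{9}
$$

The label "ex" means that the bulk and single wall terms are removed.

To find $\Psi$ we work at fixed frequency instead of solving a Lyapunov equation. With $\omega_\alpha=\omega-v_\alpha k_x$, eliminating the densities from Eq. (7) gives

$$
\Psi=\int\frac{{\rm d}\omega}{2\pi}\,(K+L\sigma)^{-1}\,2LS\,(K+L\sigma^\dagger)^{-1},\tag{10}
$$

$$
\sigma=\sum_\alpha\frac{b_\alpha^2}{D_\alpha L-{\rm i}\omega_\alpha},\qquad
S=\sum_\alpha\frac{b_\alpha^2}{D_\alpha^2L^2+\omega_\alpha^2}.
$$

The inverses can be taken explicitly, which gives the tension at all $H$ and $E$.

The key step is to replace the frequency by

$$
\xi=\sum_\alpha\frac{b_\alpha^2}{\omega-v_\alpha k_x}.\tag{11}
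$$

Each $\xi\neq0$ corresponds to $M$ frequencies. One of them describes the fast relaxation of charge. The other $M-1$ describe electroneutral modes that drift with velocities $\beta E\lambda_j$. In the variable $\xi$ the integrand of Eq. (9) has an integrable bound that is independent of $H$ and $E$, so limits can be taken under the integral. For $H\to\infty$ we find

$$
\Psi\to K^{-1}+\sum_{j=1}^{M-1}\Big(K+\frac{L^2}{g_j^2k_x^2}\Big)^{-1}.\tag{12}
$$

The first term comes from the fast mode and cancels $f_{\rm vdW}$, just as in equilibrium. The remaining terms give Eq. (1), with

$$
A(g,\eta)=A(g,0)-\frac{\eta}{6\pi^2}\int_0^{2\pi}\!{\rm d}\theta\int_0^\infty\! t\,{\rm d}t\sum_{s=\pm}\Big[\frac{U_s}{1+\eta d_s}-\frac{U_\infty}{1+\eta d_\infty}\Big].\tag{13}
$$

Here $r=\sqrt{1+g^2\cos^2\theta}$, $X_+(t)=\coth(t/2)$, $X_-(t)=\tanh(t/2)$, $Y_s=(X_s-tX_s')/2$, and

$$
\begin{aligned}
d_s&=X_s(t)-X_s(rt)/r,\\
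U_s&=(1+\sin^2\theta)\Big[Y_s(t)+\frac{Y_s(rt)}{r^3}-\frac{r^2+3}{2(r^2-1)}\,d_s\Big]+\frac{r^2-1}{r^3}\,Y_s(rt).
\end{aligned}\tag{14}
$$

The subscript $\infty$ denotes the value at $t\to\infty$, where $X_s=1$ and $Y_s=1/2$.

Equation (12) explains the attraction in Eq. (4). To order $g^2$, the potential of a slow mode inside the film does not depend on $\eta$. This potential extends into the walls, however, where $\langle(\partial_z\phi)^2\rangle$ exceeds $\langle(\partial_y\phi)^2\rangle$. The walls thus carry a negative tension proportional to $\eta$, which grows in magnitude as they approach each other.

The known long range forces follow from Eqs. (2) and (3). By electroneutrality $\lambda=0$ is always a root, and its coupling is $g_1^2=\beta\epsilon E^2/\sum_\alpha\bar\rho_\alpha$. A binary electrolyte has no other root, which gives the results of Refs. [7,8]. Its force is thus independent of the diffusion constants at every contrast.

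The other roots satisfy $\sum_\alpha q_\alpha\bar\rho_\alpha/(m_\alpha-\lambda)=0$. For three species this reduces to a linear equation, with solution $m_1-\lambda=q_1\bar\rho_1(m_1-m_2)(m_1-m_3)/\sum_\alpha q_\alpha^2D_\alpha\bar\rho_\alpha$. Hence

$$
g_2^2=\frac{\beta\epsilon E^2\,(m_1-m_2)^2(m_2-m_3)^2(m_3-m_1)^2}{\big(\sum_\alpha q_\alpha^2D_\alpha\bar\rho_\alpha\big)^2\sum_{\rm cyclic}D_1^2(m_2-m_3)^2/\bar\rho_1},\tag{15}
$$

in agreement with Eqs. (54) and (55) of Ref. [9]. Four species require only a quadratic equation.

The same bound controls the limit $E\to\infty$ at fixed $H$. Collect the species into $M$ groups $I$ of equal drift velocity, and put $\kappa_I^2=\sum_{\alpha\in I}\kappa_\alpha^2$. Then

$$
f_{\rm t}(H)\to(M-1)\frac{{\rm Li}_3(\Delta^2)}{8\pi\beta H^3}+\sum_If_{\rm eq}(H;\kappa_I),\tag{16}
$$

where $f_{\rm eq}(H;\kappa)$ is the screened equilibrium force of Eq. (S6). The decoupling mechanism of Refs. [7,8] therefore holds at any contrast. Comparison with Eq. (5) shows that the limits of large $H$ and large $E$ commute.

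*Conclusions–* Within linearized SDFT we have obtained the long range force across a driven electrolyte for any composition and any dielectric contrast. The composition determines $M-1$ couplings through one algebraic equation, and the walls determine a single function $A$. Repulsion at all fields, as found in Refs. [7–9], is a property of walls with a low dielectric constant. It gives way to attraction at weak fields once $\eta$ exceeds $\eta_c$, a regime relevant to dilute electrolytes in weakly polar solvents.

For $\eta>0$ our force refers to a film that opens to its reservoir transversely to the field. Other ways of exchanging ions may give other amplitudes. We have not determined the sign of $A$ at all intermediate fields, or the rate of convergence in Eq. (1). Surface charge and solvent flow, which are absent from the model, would be natural extensions.

---

# Supplementary Material

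*Section (I)–* We derive the mechanical relation between the force and the film tension.

*Section (II)–* We write the tension as a trace, and recover the equilibrium force and the force of Refs. [7–9].

*Section (III)–* We solve for the steady state at arbitrary contrast.

*Section (IV)–* We prove a uniform bound and use it to take the limits $H\to\infty$ and $E\to\infty$.

*Section (V)–* We evaluate $A(g,\eta)$ and its limiting forms.

## I. Force on a film open to a reservoir

Let the walls lie at $z=0$ and $z=H(y)$. The applied field is tangent to both and remains uniform. In the plane $(y,z)$ its Maxwell stress is isotropic and constant in each medium, so it only shifts the pressure by a constant, which we drop. Define

$$
\Pi_{\mu\nu}=k_BT\sum_\alpha\langle\rho_\alpha\rangle\delta_{\mu\nu}-\epsilon({\bf x})\big\langle\partial_\mu\phi\,\partial_\nu\phi-\tfrac12\delta_{\mu\nu}(\nabla\phi)^2\big\rangle .
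$$

Average Eq. (6), divide by $\beta D_\alpha$, sum over species and use Poisson's equation. For $\mu=y,z$ this gives, without linearization,

$$
\sum_\alpha\frac{\langle J_{\alpha\mu}\rangle}{\beta D_\alpha}=-\partial_\nu\Pi_{\mu\nu}\tag{S1}
$$

in the film. In the walls $\Pi$ is divergence free.

The tangential electric field and the normal displacement are continuous at an uncharged interface, and the hard wall force is normal. The traction therefore jumps only in its normal component. This jump is the local pressure $f$ on the wall.

In a steady state the net flux of each species along $y$ is independent of $y$. It vanishes if the gap is mirror symmetric or closed at one end. Integrating the $y$ component of Eq. (S1) over all $z$, and including the jump at $z=H(y)$, gives the exact relation

$$
\frac{{\rm d}}{{\rm d}y}\int_{-\infty}^\infty\Pi_{yy}\,{\rm d}z=f\,\frac{{\rm d}H}{{\rm d}y}.\tag{S2}
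$$

We now take the Derjaguin limit of slowly varying $H(y)$, in which the film is locally planar. In the walls every Fourier mode is a decaying harmonic function, so $\Pi_{zz}=0$ there. In the film $\Pi_{zz}$ is constant by Eq. (S1), and hence equals $f$. Therefore $\int\Pi_{yy}\,{\rm d}z=fH-\gamma$, with $\gamma$ as in Eq. (8), and Eq. (S2) becomes ${\rm d}\gamma=H\,{\rm d}f$.

The mean densities have dropped out of $\gamma$, which is quadratic in the fluctuations. Its leading order is thus given by the linearized theory at the reservoir densities. Measuring $f$ and $\gamma$ from their values at $H=\infty$, we obtain

$$
f_{\rm ion}(H)=\frac{\gamma(H)}{H}-\int_H^\infty\frac{\gamma(h)}{h^2}\,{\rm d}h .\tag{S3}
$$

In particular, $\gamma\simeq\Gamma/H^2$ implies $f_{\rm ion}\simeq2\Gamma/(3H^3)$. No estimate of $\gamma'$ is needed.

## II. The film tension and its known limits

Inside the film, a Fourier mode contributes $\langle\psi|k_y^2-(L-k^2)|\psi\rangle$ to $\beta\gamma$. In a wall it decays at rate $k$ from its boundary value $\psi_{\rm w}$, and contributes $\eta(k_y^2-k^2)|\psi_{\rm w}|^2/2k$. Adding these gives Eq. (9).

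Write $B=\sum_{s=\pm}|e_s\rangle\langle e_s|$, where $e_s=[\delta(z)+s\delta(z-H)]/\sqrt2$ has parity $s$ about the midplane. For a function $F$ of $L$ define

$$
\langle F\rangle_s=\langle e_s|F|e_s\rangle,\qquad \hat F(z)=\frac1\pi\int{\rm d}p\,F(k^2+p^2)\,e^{{\rm i}pz}.
$$

Poisson summation gives

$$
\begin{aligned}
{\rm tr}\,F&=\tfrac12F(k^2)+\tfrac12H\hat F(0)+H\sum_{l\ge1}\hat F(2lH),\\
\langle F\rangle_s&=\frac2H\sum_{n\in\mathbb Z,\ (-1)^n=s}F(k^2+p_n^2)=\hat F(0)+2\sum_{l\ge1}s^l\hat F(lH).
\end{aligned}\tag{S4}
$$

The excess part $\{\cdot\}_{\rm ex}$ is obtained by subtracting the same expression with all terms $l\geq1$ omitted. The subtracted part consists of a constant and a term linear in $H$. The constant is the tension of two isolated interfaces. The linear term is the bulk value of $\Pi_{zz}-\Pi_{yy}$, which vanishes after integration over ${\bf k}$ by axial symmetry about ${\bf E}$.

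Now let $\mathcal D=\frac12(k_y\partial_{k_y}+H\partial_H)$. In the orthonormal cosine basis, $p_n$ and the matrix elements of $B$ are proportional to $1/H$. Hence $\mathcal DL=W_0$ and $\mathcal DK=W$.

Suppose that $\{{\rm tr}\,W\Psi\}_{\rm ex}=-\mathcal D\mathcal G$ for some function $\mathcal G({\bf k},H)$. An integration by parts in $k_y$ gives $\gamma=\Omega-H\Omega'$, and Eq. (S3) then yields

$$
f=-\Omega'(H),\qquad \Omega=\frac1{2\beta}\int\frac{{\rm d}{\bf k}}{(2\pi)^2}\,\mathcal G .\tag{S5}
$$

We apply this in two cases.

**Equilibrium.** At $E=0$ the Gibbs measure has $\Psi=K^{-1}-(K+\kappa^2)^{-1}$, where $\kappa^2=\sum_\alpha\kappa_\alpha^2$. For the term $-(K+\kappa^2)^{-1}$ we take $\mathcal G=\{{\rm tr}\ln(K+\kappa^2)\}_{\rm ex}$.

Put $k_\kappa=\sqrt{k^2+\kappa^2}$. The operator $L+\kappa^2$ contributes $\ln(1-e^{-2k_\kappa H})$, and $B$ multiplies the determinant by $\prod_s[1+\eta kX_s(k_\kappa H)/k_\kappa]$. The result is the usual screened force [1,2],

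$$
f_{\rm eq}(H;\kappa)=-\frac1{2\beta}\,\partial_H\!\int\frac{{\rm d}{\bf k}}{(2\pi)^2}\ln\Big[1-\Big(\frac{k_\kappa-\eta k}{k_\kappa+\eta k}\Big)^2e^{-2k_\kappa H}\Big].\tag{S6}
$$

Setting $\kappa=0$ shows that a covariance $K^{-1}$ produces the force $-f_{\rm vdW}$. Thus $f_{\rm t}=f_{\rm eq}$ at $E=0$.

**Walls with $\eta=0$.** Here $\Psi$ is a function of $k_x$ and $L$. We take $\mathcal G=\{{\rm tr}\int_L^\infty\Psi\,{\rm d}L'\}_{\rm ex}$, and Eq. (S5) gives

$$
f_{\rm ion}=-\frac1{\beta H}\int\frac{{\rm d}{\bf k}}{(2\pi)^2}\Big\{\sum_np_n^2\Psi_n\Big\}_{\rm ex}.\tag{S7}
$$

In the stress tensor of Refs. [7–9], the summand $-p_n^2\Psi_n$ is replaced by $\sum_\alpha\langle|u_{\alpha n}|^2\rangle+k^2\Psi_n$, with half weight for $n=0$. Stationarity of $\sum_\alpha\langle|u_{\alpha n}|^2\rangle/D_\alpha$ under Eq. (7) gives the sum rule of Ref. [8],

$$
\sum_\alpha\langle|u_{\alpha n}|^2\rangle+(k^2+p_n^2)\Psi_n=N .
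$$

The two summands thus differ by the constant $N$, which is a bulk term. The two forces agree at all $H$ and $E$.

## III. The steady state

Without noise, Eq. (7) implies

$$
\frac{{\rm d}}{{\rm d}t}\sum_\alpha\langle u_\alpha|(D_\alpha L)^{-1}|u_\alpha\rangle=-2\sum_\alpha\langle u_\alpha|u_\alpha\rangle-2\langle\psi|K|\psi\rangle .
$$

The drift drops out because it commutes with $L$. Every mode with $k\neq0$ therefore decays, and the steady state is unique at any field.

At frequency $\omega$ we have $u_\alpha=(D_\alpha L-{\rm i}\omega_\alpha)^{-1}(\chi_\alpha-D_\alpha\kappa_\alpha L\psi)$. Poisson's equation becomes

$$
(K+L\sigma)\psi=\sum_\alpha\kappa_\alpha(D_\alpha L-{\rm i}\omega_\alpha)^{-1}\chi_\alpha .
$$

The right hand side has spectral density $2LS$, which proves Eq. (10).

Define

$$
R=\frac1{L(1+\sigma)},\qquad P=2LS\,R\bar R,\qquad Z_s=1+\eta k\langle R\rangle_s ,
$$

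where a bar means $\omega_\alpha\to-\omega_\alpha$ for all $\alpha$. Let $\psi^0$ be the solution for $\eta=0$, whose spectral density is $P$. Since $B$ has rank one in each parity sector,

$$
\psi=\psi^0-\sum_s\frac{\eta k}{Z_s}R|e_s\rangle\langle e_s|\psi^0\rangle,\qquad
\langle e_s|\psi\rangle=\frac{\langle e_s|\psi^0\rangle}{Z_s}.
$$

Substituting into Eq. (9) gives the exact result

$$
{\rm tr}\,W\Psi=\int\frac{{\rm d}\omega}{2\pi}\Big[{\rm tr}\,W_0P+\sum_sT_s\Big],\tag{S8}
$$

$$
T_s=-2\eta k\,{\rm Re}\frac{\langle W_0RP\rangle_s}{Z_s}+\Big[\eta^2k^2\langle W_0R\bar R\rangle_s-\frac{\eta k_x^2}{2k}\Big]\frac{\langle P\rangle_s}{|Z_s|^2}.
$$

For real $p$ we have ${\rm Re}\,\sigma>0$ and $|W_0|\le L$. It follows that $|W_0R|\le1$ and $|W_0|R\bar R\le{\rm Re}\,R$. Hence $|Z_s|\ge1$ and $\eta k|\langle W_0R\bar R\rangle_s|\le|Z_s|$, so that

$$
|T_s|\le\tfrac72\,\eta k\langle P\rangle_s .\tag{S9}
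$$

The same inequalities hold for the subtracted single wall terms.

## IV. Large separations and strong fields

We take $E\ne0$ and $k_x\ne0$, since the line $k_x=0$ has zero measure. Below, $C$ denotes constants that depend only on $\eta$, $N$ and the ratios of the $D_\alpha$.

The function $\xi(\omega)$ of Eq. (11) has $M$ poles and decreases between them, with

$$
|{\rm d}\xi/{\rm d}\omega|=S_0\equiv\sum_\alpha b_\alpha^2/\omega_\alpha^2 .
$$

For $\xi\neq0$ its inverse has $M-1$ inner branches, between neighboring poles, and one outer branch. We write Eq. (S8) as a sum of $M$ integrals over $\xi$, in which $P$ is replaced by $\tilde P=P/S_0$.

### A bound in the complex plane

We evaluate $\hat F(z)$ for $z>0$ on the contour $p=x+{\rm i}(k/2+|x|/4)$, with $x$ real. On this contour, and between it and the real axis,

$$
{\rm Re}\,L\ge\tfrac12(k^2+x^2),\qquad |L|\le\tfrac32(k^2+x^2).
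$$

In this region $\sigma$ and $\bar\sigma$ have positive real parts. The functions $R$, $\bar R$ and $\tilde P$ are therefore analytic, and

$$
|R|,\ |\bar R|\le\frac1{|L|},\qquad |W_0|\le C|L|,\qquad |\tilde P|\le\frac{C}{|L|(1+\xi^2)}.\tag{S10}
$$

Only the last inequality needs proof. Put $\ell=|L|\max_\alpha D_\alpha$ and $S_1=\sum_\alpha b_\alpha^2/(\ell^2+\omega_\alpha^2)$. Since ${\rm Re}\,L\ge|L|/3$, each $|D_\alpha L\mp{\rm i}\omega_\alpha|^2$ lies between two constant multiples of $\ell^2+\omega_\alpha^2$. Consequently

$$
|S|\le CS_1,\qquad \ell S_1\le C\,{\rm Re}\,\sigma .
$$

Next we use the identity

$$
\sigma-{\rm i}\xi=-{\rm i}\sum_\alpha\frac{b_\alpha^2D_\alpha L}{\omega_\alpha(D_\alpha L-{\rm i}\omega_\alpha)} .\tag{S11}
$$

By the Cauchy–Schwarz inequality, $|\sigma-{\rm i}\xi|\le C\ell\sqrt{S_0S_1}$. With $w=S_1/S_0\le1$, this gives

$$
\sqrt w\,|\xi|\le|\sigma|+C\ell S_1\le C|\sigma| .
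$$

Hence $w(1+\xi^2)\le C|1+\sigma|^2$, and the same holds for $\bar\sigma$. Inserting these into $|\tilde P|\le Cw/(|L|\,|1+\sigma|\,|1+\bar\sigma|)$ proves Eq. (S10).

### A bound on the integrand

Put $t=kH$. The function $F=W_0\tilde P$ is bounded by $C/(1+\xi^2)$ on the contour, so

$$
|\hat F(z)|\le \frac{C\,e^{-kz/2}}{z\,(1+\xi^2)} .
$$

By Eq. (S4), its excess trace is at most $C/[(e^t-1)(1+\xi^2)]$.

The four functions entering $T_s$ are $R$, $W_0R\bar R$, $\tilde P$ and $W_0R\tilde P$. Each is bounded by $C/|L|$, and the last two carry an extra factor $1/(1+\xi^2)$. Apart from this factor, each obeys $k|\hat F(z)|\le Ce^{-kz/2}$ for $z\geq0$.

For $t\ge1$, every $k\langle F\rangle_s$ is therefore bounded and lies within $Ce^{-t/2}$ of $k\hat F(0)$. Because $|Z_s|\ge1$, the excess of $T_s$ is at most $Ce^{-t/2}/(1+\xi^2)$. For $t\le1$, Eqs. (S4), (S9) and (S10) bound it by $C/[t(1+\xi^2)]$.

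Altogether,

$$
\beta H^2\gamma=\sum_{\rm branches}\int\frac{t\,{\rm d}t\,{\rm d}\theta}{(2\pi)^2}\int\frac{{\rm d}\xi}{2\pi}\,\mathcal I,\qquad
|\mathcal I|\le C\,\frac{(1+1/t)\,e^{-t/2}}{1+\xi^2},\tag{S12}
$$

where $\mathcal I=\{{\rm tr}\,W_0\tilde P+\sum_sT_s\}_{\rm ex}$, with $\tilde P$ in place of $P$ in $T_s$. The bound is integrable and independent of $H$ and $E$.

Dominated convergence thus applies to Eq. (S12). By Eq. (S10) it also applies to the sums and integrals over $p$ inside $\mathcal I$. Finally $|\gamma|\le C/(\beta H^2)$, so limits can be taken inside Eq. (S3) as well.

### Large separations

Let $H\to\infty$ at fixed $t$, $\theta$, $pH$ and $\xi\ne0$. Then $L=O(H^{-2})$ and $k_x\propto1/H$. With $c=\omega/k_x$, Eq. (11) reads

$$
\sum_\alpha\frac{b_\alpha^2}{c-v_\alpha}=k_x\xi\to0 .
$$

Note that $b_\alpha^2=\beta q_\alpha\bar\rho_\alpha m_\alpha/\epsilon$. On the $j$th inner branch, $c$ therefore tends to $c_j=\beta E\lambda_j$, with $\lambda_j$ as in Eq. (2).

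Since $c_j$ differs from every $v_\alpha$, each $\omega_\alpha$ is of exact order $1/H$, and $L/\omega_\alpha\to0$. Thus $S/S_0\to1$, and Eq. (S11) gives

$$
\sigma\to{\rm i}\xi+\frac L{k_x^2}\sum_\alpha\frac{b_\alpha^2D_\alpha}{(c_j-v_\alpha)^2}={\rm i}\xi+\frac L{g_j^2k_x^2}.
$$

On the outer branch $|c|\to\infty$, and every $\omega_\alpha$ tends to $\sum_{\alpha'} b_{\alpha'}^2/\xi$. There $S/S_0\to1$ and $\sigma\to{\rm i}\xi$.

Each branch of Eq. (10) therefore takes the form

$$
\int\frac{{\rm d}\xi}{2\pi}\,(Q+{\rm i}\xi L)^{-1}\,2L\,(Q-{\rm i}\xi L)^{-1}=Q^{-1},\tag{S13}
$$

with $Q=K+L^2/(g_j^2k_x^2)$ on an inner branch and $Q=K$ on the outer one. To prove Eq. (S13), diagonalize the positive operator $L^{-1/2}QL^{-1/2}$ and use $\int{\rm d}\xi/[\pi(\mu^2+\xi^2)]=1/\mu$.

The same identity holds for a half space, and so applies to the subtracted terms. This establishes Eq. (12) inside the excess trace. By Section II the term $K^{-1}$ cancels $f_{\rm vdW}$. Equation (S3) then proves Eq. (1), with

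$$
A(g,\eta)=\frac23H^2\int\frac{{\rm d}{\bf k}}{(2\pi)^2}\Big\{{\rm tr}\,W\Big(K+\frac{L^2}{g^2k_x^2}\Big)^{-1}\Big\}_{\rm ex}.\tag{S14}
$$

The right hand side is independent of $H$ by scaling.

### Strong fields

Now let $E\to\infty$ at fixed $H$, ${\bf k}$ and $\xi\neq0$. The poles of $\xi(\omega)$ move apart, and one of the $M$ solutions stays near each pole. On the solution near the pole of group $I$, we have $\omega_\alpha\to\sum_{\alpha'\in I}b_{\alpha'}^2/\xi$ for $\alpha\in I$. All other $\omega_\alpha$ diverge.

Thus $\sigma$, $S$ and $S_0$ tend to their values for group $I$ alone, in its rest frame. Integration over $\xi$ gives the equilibrium covariance $K^{-1}-(K+\kappa_I^2)^{-1}$ of that group. By Section II, each group contributes $f_{\rm eq}(H;\kappa_I)-f_{\rm vdW}$. Adding $f_{\rm vdW}$ proves Eq. (16).

## V. The amplitude

Put $a=g^2k_x^2=k^2(r^2-1)$ and

$$
G=\Big(L+\frac{L^2}{a}\Big)^{-1}=\frac1L-\frac1{L+a}.
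$$

Inverting the rank one perturbation in each parity sector gives

$$
\Big(K+\frac{L^2}a\Big)^{-1}=G-\sum_s\frac{\eta k\,G|e_s\rangle\langle e_s|G}{1+\eta k\langle G\rangle_s}.
$$

Therefore

$$
{\rm tr}\,W\Big(K+\frac{L^2}a\Big)^{-1}={\rm tr}\,W_0G-\eta\sum_s\frac{k\langle W_0G^2\rangle_s+\frac12k\cos^2\theta\,\langle G\rangle_s}{1+\eta k\langle G\rangle_s}.\tag{S15}
$$

For the first term we use Eq. (S5) with $\mathcal G=\ln(1-e^{-2rt})-\ln(1-e^{-2t})$. We have $\int_0^\infty t\ln(1-e^{-2t})\,{\rm d}t=-\zeta(3)/4$, and the angular average of $r^{-2}$ is $(1+g^2)^{-1/2}$. This gives Eq. (3).

For the second term, the Neumann Green's function gives $k\langle L^{-1}\rangle_s=X_s(t)$. Differentiating with respect to $k^2$ gives $k^3\langle L^{-2}\rangle_s=Y_s(t)$. The corresponding results for $L+a$ follow on replacing $k$ by $rk$. Partial fractions then yield

$$
\begin{aligned}
k\langle G\rangle_s&=d_s,\\
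k^3\langle G^2\rangle_s&=Y_s(t)+\frac{Y_s(rt)}{r^3}-\frac{2d_s}{r^2-1},\\
k\langle LG^2\rangle_s&=d_s-\frac{r^2-1}{r^3}\,Y_s(rt).
\end{aligned}
$$

Since $W_0=k^2(1+\sin^2\theta)-L$, the numerator in Eq. (S15) equals $U_s$. Substitution in Eq. (S14) gives Eq. (13).

In the region of Section IV we have $|G|\le C\min(1,g^2)/|L|$. For real $p$ we also have $|W_0G|\le1$, so $|U_s|\le\frac32d_s$. The argument leading to Eq. (S12) then bounds the bracket in Eq. (13) by $C\min(1,g^2)(1+1/t)e^{-t/2}$. Hence $A$ is continuous in $g$, and both of the following limits can be taken under the integral.

**Weak fields.** As $g\to0$ we have $\langle W_0G^2\rangle_s=O(g^4)$ and $d_s\simeq g^2\cos^2\theta\,Y_s(t)$. Thus $U_s\simeq\frac12g^2\cos^4\theta\,Y_s(t)$. The integrals needed are $\int_0^{2\pi}\cos^4\theta\,{\rm d}\theta=3\pi/4$ and

$$
\int_0^\infty t\,(Y_++Y_--1)\,{\rm d}t=\int_0^\infty t\Big(\coth t-1+\frac t{\sinh^2t}\Big){\rm d}t=\frac{\pi^2}4 .
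$$

The second term of Eq. (13) is therefore $-\pi\eta g^2/64+o(g^2)$. Adding the expansion of Eq. (3) proves Eq. (4).

**Strong fields.** As $g\to\infty$ we have $d_s\to X_s(t)$ and $U_s\to-\frac12(1+\sin^2\theta)\,tX_s'(t)$. The second term of Eq. (13) tends to

$$
\frac1{4\pi}\int_0^\infty t^2\,\frac{{\rm d}}{{\rm d}t}\ln\frac{1-\Delta^2e^{-2t}}{1-e^{-2t}}\,{\rm d}t=\frac{{\rm Li}_3(\Delta^2)-\zeta(3)}{8\pi}.
$$

Adding $A(\infty,0)=\zeta(3)/8\pi$ proves Eq. (5).

Every $g_j$ is a positive multiple of $|E|$. For $\eta>\eta_c$ and $\eta\ne1$, the amplitude in Eq. (1) is thus negative at small $E$ and positive at large $E$. By continuity it vanishes at some finite field.
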